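# Blocking Sets Characterize Polynomial Kernels for Vertex Cover on Monotone Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hols, Kratsch, and Pieterse showed that Vertex Cover, parameterized by the deletion distance to a union-closed graph class $\mathcal C$, can have a polynomial kernel only if the minimal blocking sets of $\mathcal C$ have bounded size. Bougeret, Jansen, and Sau proved the converse for minor-closed classes. We prove the converse for all classes that are closed under taking subgraphs. If minimal blocking sets have size at most $b$, we obtain a deterministic kernel whose size is a polynomial of degree $O(b^2)$; degree at least $b$ is known to be necessary.

The proof rests on a structure theorem. A subgraph-closed class has bounded minimal blocking sets exactly when it has bounded *backbone-depth*, a parameter that generalizes both bridge-depth and elimination distance to bipartite graphs. For backbone-depth $d$ we determine the optimal degree of the kernel size up to a constant factor: it is $\Theta(2^d)$.

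## 1 Introduction

An instance of Vertex Cover consists of a graph $G$ and an integer $k$, and asks for at most $k$ vertices that meet all edges. A *polynomial kernel* shrinks an instance, in polynomial time, to an equivalent one of size polynomial in a chosen parameter. We study the parameter $|X|$, where $X$ is a given *$\mathcal C$-modulator*, that is, a vertex set such that $G-X$ belongs to a fixed class $\mathcal C$. Polynomial kernels are known, for example, when $\mathcal C$ is the class of forests [11], of bipartite graphs [13], or of graphs of bounded treedepth [3].

A *blocking set* of a graph is a vertex set that lies in no minimum vertex cover. Let $\beta_{\mathcal C}$ be the supremum of the sizes of inclusion-minimal blocking sets in graphs of $\mathcal C$. Hols, Kratsch, and Pieterse [9, Theorem 1] proved that if $\mathcal C$ is closed under disjoint union and has a minimal blocking set of size $b$, then there is no kernel of size $O(|X|^{b-\varepsilon})$. Like all lower bounds below, this assumes $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. They also showed that, for arbitrary classes, finiteness of $\beta_{\mathcal C}$ does not give a kernel [9, Theorem 2].

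### 1.1 A dichotomy for monotone classes

Two general positive results are known. First, a hereditary class with finite $\beta_{\mathcal C}$ that already has a polynomial kernel passes it on to graphs of bounded elimination distance to $\mathcal C$ [9, Theorem 5]. Second, Bougeret, Jansen, and Sau [2] proved that finiteness of $\beta_{\mathcal C}$ suffices for *minor-closed* classes; see [6] for a recent account. Those classes have bounded treewidth, so this dichotomy does not cover even bipartite graphs.

A class is *monotone* if it is closed under taking subgraphs. Our main result settles all such classes.

**Theorem 1.** *There is an absolute constant $c$ with the following property. If $\mathcal C$ is monotone and $\beta_{\mathcal C}=b<\infty$, then Vertex Cover parameterized by the size of a $\mathcal C$-modulator $X$ has a deterministic kernel of size $O(|X|^{cb^2})$. Hence, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, a monotone class $\mathcal C$ that is closed under disjoint union admits a polynomial kernel if and only if $\beta_{\mathcal C}$ is finite.*

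The theorem assumes no algorithm or kernel for $\mathcal C$. In particular, Vertex Cover is solvable in polynomial time on every monotone class with finite $\beta_{\mathcal C}$.

### 1.2 Minimal blocking set size and backbone-depth

A *backbone* is an induced bipartite subgraph such that each remaining component is attached to exactly one of its vertices. The *backbone-depth* $\operatorname{bbd}(G)$ is the number of rounds needed to erase $G$ by deleting backbones (Definition 5). It is at most the bridge-depth of [2], and at most one plus the elimination distance to bipartite graphs. It can be far smaller than both: a large grid with a triangle hanging at each vertex has backbone-depth two.

**Theorem 2.** *A monotone class $\mathcal C$ has finite $\beta_{\mathcal C}$ if and only if it has bounded backbone-depth.*

The proof uses two obstructions. One is a long chain of odd cycles, the parity version of the necklaces in [2]. The other is a wall with many crossing odd handles, in the style of Reed's Escher walls [14]. Such a wall has no two disjoint odd cycles, and it has no counterpart in the minor-closed setting. We show that it nevertheless has subgraphs with large minimal blocking sets, using an arrangement of lines in the projective plane.

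### 1.3 Consequences for kernel sizes

**Theorem 3.** *For each fixed $d\ge1$, Vertex Cover parameterized by the size of a modulator $X$ to backbone-depth at most $d$ has a deterministic kernel of size $O(|X|^{c2^d})$, where $c$ is an absolute constant. It has no kernel of size $O(|X|^{2^{d-1}+1-\varepsilon})$ for any $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

The same method applies to the hereditary setting of [9]. There, the degree of the kernel for elimination distance $d$ grows as $2^{\Theta(d^2)}$. Antipov and Kratsch [1] reduced this to $O(2^d)$ for treedepth, and we do so for every base class.

**Theorem 4.** *Let $\mathcal C$ be hereditary and closed under disjoint union, with finite $\beta_{\mathcal C}$. Suppose that Vertex Cover is solvable in polynomial time on $\mathcal C$ and has a (randomized) kernel of size $O(|X|^a)$ for $\mathcal C$-modulators. Then, for fixed $d\geq 1$, it has a (randomized) kernel of size $O(|X|^{9a2^d\beta_{\mathcal C}})$ for modulators $X$ to elimination distance at most $d$ to $\mathcal C$, given with an elimination forest of $G-X$.*

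## 2 Preliminaries

**Graphs and blocking sets.** Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. Let $\alpha(G)$ be the independence number, and for any set $Y$ let
$$\lambda_G(Y)=\alpha(G)-\alpha(G-Y).$$
A set $Y\subseteq V(G)$ is blocking exactly when $\lambda_G(Y)>0$. Let $\beta(G)$ be the largest size of a minimal blocking set of $G$, and let $\beta^*(G)$ be the maximum of $\beta$ over all subgraphs of $G$. Bipartite graphs have $\beta\le2$ [8]. For elimination distance and elimination forests we follow [9].

In a 2-connected non-bipartite graph, any two distinct vertices are joined by paths of both parities. To see this, link them to an odd cycle by two disjoint paths.

**Backbones.** We also need a variant of the depth in which a bounded number of further vertices may be deleted in each round.

**Definition 5.** A set $B\subseteq V(G)$ is a *backbone* if $G[B]$ is bipartite and every component of $G-B$ has exactly one neighbor in $B$. The vertices of $B$ are *roots*. The *branch* $G_v$ of a root $v$ is induced by $v$ and the components of $G-B$ adjacent to $v$.

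Let $g\ge1$. The empty graph has $\operatorname{bbd}_g=0$. Otherwise $\operatorname{bbd}_g(G)$ is the least $d\ge 1$ for which there are a backbone $B$ and sets $S_v\subseteq V(G_v)$ with
$$v\in S_v,\qquad |S_v|\le g,\qquad \operatorname{bbd}_g(G_v-S_v)\le d-1\qquad\text{for all }v\in B.$$
We put $\operatorname{bbd}=\operatorname{bbd}_1$.

The value of $\operatorname{bbd}_g$ is the maximum over the components. Edges between different branches join roots. Hence, for every $Y$,
$$\alpha(G-Y)=\sum_{v\in B}\alpha(G_v-v-Y)+\alpha(G[B_Y]),\tag{1}$$
where $B_Y=\{v\in B:\alpha(G_v-Y)>\alpha(G_v-v-Y)\}$.

A *piece* of $G$ is the vertex set of a component of the spanning subgraph formed by the edges in bipartite blocks. If $G$ is connected, each piece is a backbone.

**Lemma 6.**

1. *$\operatorname{bbd}_g$ does not increase under taking subgraphs.*
2. *$\operatorname{bbd}(G)\le g\cdot\operatorname{bbd}_g(G)$.*
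3. *For fixed $d$ and $g$, we can test in polynomial time whether $\operatorname{bbd}_g(G)\le d$ and, if so, compute witnessing sets $B$ and $S_v$ as well as $\alpha(G)$.*

*Proof.* Let $B$ and the sets $S_v$ witness $\operatorname{bbd}_g(G)\le d$. We show by induction on $d$ that any backbone $B'\supseteq B\cap V(G')$ of a subgraph $G'$ witnesses $\operatorname{bbd}_g(G')\le d$. A branch $G'_u$ lies in a single branch $G_v$, and it contains $v$ only if $u=v$. So $S'_u=\{u\}\cup(S_v\cap V(G'_u))$ has size at most $g$, and $G'_u-S'_u\subseteq G_v-S_v$, as required. Such a backbone $B'$ exists: add to $B\cap V(G')$ one vertex from each component of $G'$ that misses it. This gives (1).

Deleting one vertex lowers $\operatorname{bbd}$ by at most one, so (2) follows by induction.

For (3), let $G$ be connected. A backbone $B$ is then connected and contains every cycle through an edge of $G[B]$. So it lies in a piece. By the first paragraph it suffices to try all pieces and all sets $S_v$, recursively. To obtain $\alpha(G)$, branch over the independent subsets of each $S_v$, recurse, and apply (1). ∎

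**Walls.** Start with the grid on $[h]\times[2h]$. Delete the edges $(i,j)(i+1,j)$ with $i+j$ odd, and then the two vertices of degree one. A *wall of order $h$* is a subdivision of this graph.

The original vertices are *nails*, and the subdivided edges are *corridors*. Row $i$ is the horizontal path through the nails $(i,\cdot)$. Column $c$ is the zigzag path through the nails $(\cdot,2c-1)$ and $(\cdot,2c)$. The bounded faces, called *bricks*, form an $(h-1)\times(h-1)$ array in which consecutive bricks of a row or column share a corridor. Each vertex is on at least one and at most three bricks.

The *pegs* are the nails $(1,2c)$ with $c\in[h-1]$. A *handle* is a path between two pegs that has no edge and no inner vertex in the wall. A wall is *even* if all corridors have even length. It is then bipartite, with all nails on one side.

**Theorem 7.**

1. (Chudnovsky et al. [5].) *For $S\subseteq V(G)$ and $m\ge1$, either there are $m$ disjoint odd paths with both ends and no inner vertex in $S$, or at most $2m-2$ vertices meet all odd paths with both ends in $S$.*
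2. (Thomassen [16].) *For each $h$, every wall of sufficiently large order contains an even wall of order $h$ as a subgraph.*
3. (Robertson, Seymour, and Thomas [15, (2.3)].) *For each $h$ there is $\gamma(h)\ge h$ with the following property. Let $\mathfrak B$ be a family of pairwise intersecting connected subgraphs of $G$ that cannot be hit by $\gamma(h)$ vertices. Then $G$ has a wall $W$ of order $h$ such that, whenever $|X|<h$, the component of $G-X$ that contains a member of $\mathfrak B$ contains all rows of $W$ that avoid $X$.*

Item (3) is the grid theorem for tangles, applied to the tangle that directs each small separation towards a member of $\mathfrak B$.

**Kernels.** Almost 2-SAT asks whether some assignment violates at most $p$ clauses of a 2-CNF formula. It has a polynomial kernel in $p$, due to Kratsch and Wahlström [13], which Koana and Kumabe [12] recently made deterministic. This is our only use of matroid methods, and it enters through the following known consequence.

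**Theorem 8** ([12, 13]). *An instance $(G,k)$, given with a set $R$ such that $G-R$ is bipartite, reduces in deterministic polynomial time to an equivalent Vertex Cover instance of size $|R|^{O(1)}$.*

*Proof.* Let $M$ be a maximum matching and $p=k-|M|$. By Kőnig's theorem we may assume $0\le p<|R|$. Take $p+1$ copies of $(x_u\vee x_v)$ for each edge $uv$, the clause $(\neg x_u\vee\neg x_v)$ for each $uv\in M$, and the clause $(\neg x_w)$ for each unmatched $w$. A vertex cover $S$ violates exactly $|S|-|M|$ clauses, and any other set violates more than $p$. Apply the kernel and reduce back by NP-completeness. ∎

## 3 Subgraphs that force large minimal blocking sets

This section treats the two obstructions. Its outcomes are Lemmas 10 and 13.

### 3.1 Chains of odd cycles

To *split* a vertex $v$, replace it by a path $v'wv''$ and attach each old edge of $v$ to one of $v'$ and $v''$. This is the inverse of degree-two folding [4]. An *expansion* of $H$ arises from $H$ by repeated splitting.

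We obtain an expansion whenever we replace the edges of $H$ by odd paths and its vertices by disjoint trees, provided that within each tree all leaves, branching vertices, and ends of the paths are at even distance from each other.

**Lemma 9.** *If $H'$ is an expansion of $H$, then $\beta(H')\ge\beta(H)$.*

*Proof.* Consider one split. For $Y\subseteq V(H)$, let $Y'$ arise by renaming $v$ to $v'$. We claim that $\alpha(H'-Y')=\alpha(H-Y)+1$. If $v\notin Y$, choosing $v$ corresponds to choosing $v'$ and $v''$, and omitting $v$ corresponds to choosing $w$. If $v\in Y$, then $w$ has degree one in $H'-Y'$ and may be chosen. So $Y\mapsto Y'$ preserves minimal blocking sets. ∎

A *chain of length $r$ from $x$* consists of a path $P$ starting at $x$ and odd cycles $C_1,\dots,C_r$. Each $C_i$ meets $P$ in a subpath with at least one edge. These subpaths are edge-disjoint and occur in this order, and the cycles are disjoint outside $P$.

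Chains can be extended as follows.

**(E)** Suppose that $A$ contains $x$–$y$ paths of both parities, and that a chain of length $r$ from $y$ meets $A$ only in $y$. Then their union contains a chain of length $r+1$ from $x$.

Indeed, cut one of the two paths at its visits to the other. Some segment closes an odd cycle with the other path.

**Lemma 10.** *If $\beta^*(G)\le b$ with $b\geq 1$, then $G$ has no chain of length $2b$.*

*Proof.* Given such a chain, keep $C_1,C_3,\dots,C_{2b-1}$. Route the path between $C_{2i-1}$ and $C_{2i+1}$ along that side of $C_{2i}$ which makes it odd. The result is an expansion of the graph with $b$ triangles $x_iy_iz_i$ and edges $y_ix_{i+1}$.

As in [2], the set $\{x_1,y_b,z_1,\dots,z_b\}$ is a minimal blocking set of that graph. Deleting it leaves a path with independence number $b-1$. On the other hand, each of its elements is the only one in some independent set of size $b$: take all $x_i$, or all $y_i$, or $y_1,\dots,y_{j-1},z_j,x_{j+1},\dots,x_b$. Lemma 9 gives $\beta^*(G)\ge b+2$. ∎

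### 3.2 A construction in the projective plane

**Lemma 11.** *For each $t\ge3$ there is a black-and-white bipartite graph $\tilde H$, embedded in the sphere, such that the antipodal map is an automorphism exchanging the colors, and the quotient $H$ is a simple graph of minimum degree at least three with $\beta(H)\ge t$.*

*Proof.* For $i\in[t]$ let $n_i=(\cos\frac{2\pi i}{t},\sin\frac{2\pi i}{t},-1)$. Any three of these vectors are linearly independent, so no three of the great circles $n_i^\perp$ meet in a point. The circles divide the sphere into crossings, arcs, and regions.

Let $R_0$ be the region on which all $\langle n_j,\cdot\rangle$ are negative. Let $R_i$ be the region on which only $\langle n_i,\cdot\rangle$ is positive. It exists, as it contains the direction $(\rho\cos\frac{2\pi i}{t},\rho\sin\frac{2\pi i}{t},1)$ for $\rho$ slightly larger than one.

A *signing* $\sigma$ assigns signs to the regions such that $\sigma(-R)=-\sigma(R)$. Its *cost* is the number of antipodal pairs of arcs across which the sign changes.

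**Claim.** *Every signing has cost at least $t-1$. Equality holds exactly for the signings $\pm\operatorname{sign}\langle n_i,\cdot\rangle$.*

*Proof of the claim.* In the projective plane, the circles become $t$ lines with $t-1$ arcs each. Let $D$ be the set of arcs across which the sign changes. Each crossing is incident with an even number of arcs of $D$. Each line has a crossing incident with $D$, since otherwise $\sigma$ would be constant along the corresponding great circle.

If $D$ contains a whole line, then $|D|\ge t-1$, with equality only for the stated signings. Suppose that it does not. Call a crossing a *turn* if each of its two lines has exactly one arc of $D$ there. A line that contains an arc of $D$ has at least two turns, and each turn is on two lines. So there are at least as many turns as such lines.

Every other line has a crossing at which $D$ passes straight across it. These crossings are distinct and are not turns. Thus at least $t$ crossings are incident with $D$, each with at least two arcs, and $|D|\ge t$. ◁

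In each region draw a cylindrical grid, consisting of $2t$ concentric even cycles, called *rings*, joined by radial *spokes*. Color it properly, and number the rings from the outside. Across each arc, separating regions $R$ and $R'$, add two *links* between the outer rings. One joins a black vertex in $R$ to a white vertex in $R'$, and the other joins a white vertex in $R$ to a black vertex in $R'$.

If the rings are long enough, we can do this without crossings and with the required symmetry, such that the links have distinct ends and each outer ring has a black vertex on no link. This defines $\tilde H$ and $H$. Let $N=|V(H)|$.

For a signing $\sigma$, take the black vertices in positive regions and the white vertices in negative regions. This set is symmetric, so it defines a set $J_\sigma$ of $N/2$ vertices of $H$. The only edges inside $J_\sigma$ are links, and their number is the cost of $\sigma$. Dropping one end of each shows $\alpha(H)\ge N/2-(t-1)$.

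Now let $J$ be a maximum independent set of $H$. It contains at most half of each ring, so it contains less than half of at most $t-1$ rings. In each grid we can therefore choose an even-numbered ring on which $J$ is a color class. Let $\sigma$ be the signing for which $J_\sigma$ agrees with $J$ on the chosen rings.

Call a vertex of an outer ring *missed* if it is in $J_\sigma\setminus J$. Partition each grid into the rings inside the chosen one and the spoke segments from the outer ring to the chosen ring. Each part has at most half of its vertices in $J$. A segment has an even number of vertices, and if its outer end is missed, then neither end is in $J$. Hence
$$|J|\le N/2-\#\{\text{missed vertices}\}.$$
Each link inside $J_\sigma$ has a missed end. By the claim, $|J|=N/2-(t-1)$, the signing $\sigma$ is $\pm\operatorname{sign}\langle n_i,\cdot\rangle$ for some $i$, and only ends of links are missed.

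For $0\le i\le t$, let $y_i$ be the image in $H$ of a black outer vertex in $R_i$ that is on no link. Each of the optimal signings is positive on one of $R_0,\dots,R_t$. So $Y=\{y_0,\dots,y_t\}$ is blocking. For $i\ge1$, the signing $\operatorname{sign}\langle n_i,\cdot\rangle$ gives a maximum independent set that meets $Y$ only in $y_i$. Thus every blocking subset of $Y$ contains $y_1,\dots,y_t$. ∎

### 3.3 Walls with odd handles

**Lemma 12.** *For each $b\geq 1$ there is $n$ such that $\beta^*(G)>b$ whenever $G$ contains an even wall of order at least $2n+2$ with $n$ disjoint odd handles.*

*Proof.* We first note that every non-crossing partition of at most $2n$ pegs can be *realized* by disjoint trees in the wall, one connecting each part. Give each part a height, namely one plus the largest height of a part nested inside it, or one if there is none. For a part of height $\eta$, follow the columns of its pegs down to row $\eta+1$ and join them along that row. The resulting graphs are disjoint. Minimal connecting trees inside them have only nails as leaves and branching vertices.

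Take the embedding from Lemma 11 with $t\geq\max\{3,b+1\}$. By an isotopy of the projective plane, move the vertices of $H$ so that all black vertices of $\tilde H$ lie in the open northern hemisphere. The white vertices then lie in the southern one. In general position, each edge crosses the equator an odd number of times.

Number the crossing points $1,\dots,2p$ cyclically, so that $i$ and $p+i$ are antipodal. In the northern hemisphere, the drawing is a disjoint union of chords and of stars, with one star for each vertex of $H$. These define a non-crossing partition $\pi$ of $[2p]$.

Let $r=\max\{p,2b\}$ and $n=r^3$. Each handle spans an interval of pegs. Either $r$ of these intervals are disjoint, or more than $r^2$ share a point. In the second case, the Erdős–Szekeres theorem gives $r$ that are pairwise nested or pairwise crossing.

*Disjoint intervals.* The top row and these handles form a chain of length $r$. Apply Lemma 10.

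*Nested intervals.* Realize the partition that pairs the two ends of each handle. This gives disjoint odd cycles $C_1,\dots,C_r$, ordered from the outside. Join $C_i$ to $C_{i+1}$ along the top row, on the left for odd $i$ and on the right for even $i$. The resulting graph contains a chain of length $r$, and Lemma 10 applies.

*Crossing intervals.* Keep $p$ handles and number their ends $1,\dots,2p$ from left to right. They join $i$ to $p+i$. Realize $\pi$. Each vertex of $H$ becomes a tree. Each edge of $H$ becomes a path consisting of an odd number of handles and of even paths in the wall, so it has odd length. We have found an expansion of $H$, and Lemma 9 applies. ∎

It remains to turn arbitrary odd paths into handles. Arguments of this kind are standard in work on Erdős–Pósa properties [7, 10, 14]; we give one for completeness.

**Lemma 13.** *For each $b\geq 1$ there are $m$ and $h_0$ with the following property. If $\beta^*(G)\le b$ and $W$ is an even wall in $G$ of order at least $h_0$, then at most $2m-2$ vertices meet all odd paths between nails of $W$.*

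*Proof.* Take $n$ from Lemma 12, and let $s=2n+2$, $q=6s^2+6n$, and $m=6q^2+2n$. Suppose that no such set exists. By Theorem 7(1), there is a family $\mathcal Q$ of $m$ disjoint odd paths between nails, with no inner nails. Choose it with as few edges outside $W$ as possible.

We claim that $\mathcal Q$ avoids every corridor whose ends are not ends of paths in $\mathcal Q$. Otherwise, walk along such a corridor from its end $u$ to the first vertex $z$ on some $Q\in\mathcal Q$. One of the two halves of $Q$ at $z$ extends this walk to an odd path between nails. The discarded half has an edge outside $W$, because it reaches a nail without using the ends of the corridor. This contradicts the choice of $\mathcal Q$.

Consider subwalls of order $s$ obtained by translating the defining grid by an even number of rows and a whole number of columns. If $h_0$ is large, $W$ has $2m+1$ disjoint such subwalls, each with at least $q+2$ rows above it. One of them, $W'$, contains no end of a path in $\mathcal Q$. By the claim, it is disjoint from $\mathcal Q$.

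Let $G'$ arise from $W\cup\bigcup\mathcal Q$ by deleting all vertices of $W'$ other than its pegs. By Lemma 12, $G'$ does not have $n$ disjoint odd paths between these pegs. So Theorem 7(1) gives a set $X$ of at most $2n-2$ vertices that meets all such paths.

At most $q$ bricks of $W$ meet $X\cup V(W')$. Let $\Gamma$ be the union of all rows and columns of bricks that contain none of them. Then $\Gamma$ is 2-connected, contains a row of bricks above $W'$, and contains all but at most $6q^2$ nails. Hence some $Q\in\mathcal Q$ avoids $X$ and has both ends in $\Gamma$. The graph $\Gamma\cup Q$ is 2-connected and not bipartite.

The columns of $W$ give $s-1$ disjoint paths leading upwards from the pegs of $W'$. Two of them avoid $X$, and both reach $\Gamma$. Follow each to its first vertex in $\Gamma\cup Q$. Inside $\Gamma\cup Q$, these two vertices are joined by paths of both parities. We obtain an odd path between two pegs in $G'-X$, a contradiction. ∎

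## 4 Minimal blocking sets and backbone-depth

We now prove the two directions of Theorem 2. The first also introduces the bookkeeping for the kernel.

### 4.1 Upper bound on the minimal blocking set size

This subsection adapts the argument for trees of bridges in [2]. Let $B$ be a backbone of $H$. Call a root $v$ *alive* if $\alpha(H_v)>\alpha(H_v-v)$, and *dead* otherwise. For a set $Y$ let
$$p_v(Y)=\lambda_{H_v-v}(Y),\qquad q_v(Y)=\lambda_{H_v}(Y).$$
We say that $Y$ *damages* $v$ if both numbers are positive, and that it *flips* $v$ if they differ.

Let $F$ be the bipartite graph obtained from $H[B]$ by attaching a new pendant vertex $v^*$ to each dead root $v$. For an alive root put $v^*=v$. Let $\Phi(Y)=\{v^*: Y\text{ flips }v\}$.

**Lemma 14.** $\displaystyle\lambda_H(Y)=\sum_{v\in B}\min\{p_v(Y),q_v(Y)\}+\lambda_F(\Phi(Y)).$

*Proof.* The difference $\alpha(H_v-Y)-\alpha(H_v-v-Y)$ is $0$ or $1$. Hence $q_v(Y)-p_v(Y)\in\{0,1\}$ for alive roots, and $p_v(Y)-q_v(Y)\in\{0,1\}$ for dead roots. The set $B_Y$ in (1) consists of the unflipped alive roots and the flipped dead roots.

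Let $f$ be the number of flipped dead roots. Then $\sum_v p_v(Y)=\sum_v\min\{p_v(Y),q_v(Y)\}+f$. A maximum independent set of $F-\Phi(Y)$ may be assumed to contain all remaining pendant vertices. Therefore
$$\lambda_F(\Phi(Y))=f+\alpha(H[B_\emptyset])-\alpha(H[B_Y]).$$
Now apply (1) to $\emptyset$ and to $Y$. ∎

**Lemma 15.** *If $\operatorname{bbd}(H)\le d$, then $\beta(H)\le2^d$.*

*Proof.* We use induction on $d$; the case $d=0$ is trivial. Take a witnessing backbone. All subgraphs of the graphs $H_v-v$ have $\beta\le b:=2^{d-1}$. Let $Y$ be blocking in $H$.

If $p_v(Y)>0$, then some subset of $Y$ of size at most $b$ already has $p_v>0$. If $v$ is alive, the same holds for $q_v$, since $q_v(Y)>0$ means that $Y$ contains $v$ or blocks $H_v-N[v]$.

If $v$ is dead, then $q_v(Y)>0$ means that $Y$ blocks $H_v-v$ and, in case $v$ lies in a maximum independent set of $H_v$, also contains $v$ or blocks $H_v-N[v]$. At most $2b$ vertices of $Y$ suffice for this. So, in either case, if $Y$ damages a root, then a subset of size at most $2b$ does. That subset is blocking by Lemma 14.

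If $Y$ damages no root, then $\Phi(Y)$ blocks the bipartite graph $F$, and two of its vertices suffice. Each of the two flips is caused by at most $b$ vertices of $Y$. Their union is blocking by Lemma 14. ∎

### 4.2 Upper bound on the depth

In [2], longest necklaces pairwise intersect and can be hit by few vertices. Here the treewidth may be unbounded, and we need a backbone in addition.

**Lemma 16.** *For each $b\geq 1$ there is $g\geq 1$ with the following property. Let $\beta^*(K)\le b$, and let $\mathfrak B$ be a family of pairwise intersecting connected subgraphs of $K$. Then there are a set $X$ of at most $g$ vertices and a backbone $B$ of $K-X$ such that $X\cup B$ meets every member of $\mathfrak B$.*

*Proof.* Take $m$ and $h_0$ from Lemma 13. By Theorem 7(2), there is $h>2m$ such that each wall of order $h$ contains an even wall of order at least $h_0$ with more than $8m^2$ vertices of degree three. Put $g=\gamma(h)$. We may assume that $g$ vertices cannot hit $\mathfrak B$.

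Let $W$ be the wall from Theorem 7(3), and let $W_0\subseteq W$ be an even wall as above. Lemma 13 gives a set $X$ of at most $2m-2$ vertices that meets all odd paths between nails of $W_0$.

Add to $K-X$ a vertex $z$ adjacent to all nails of $W_0$ outside $X$. No odd cycle passes through $z$, so all blocks containing $z$ are bipartite. Let $B$ consist of their vertices other than $z$. Then $K[B]$ is bipartite, $B$ contains all nails of $W_0$ outside $X$, and each component of $K-X-B$ has at most one neighbor in $B$.

Suppose that a member of $\mathfrak B$ lies in such a component $C$. Let $X'$ be $X$ together with the neighbor of $C$ in $B$, if there is one. Then $|X'|<2m$, and $C$ is a component of $K-X'$ without nails of $W_0$.

By the choice of $W$, the component $C$ contains all rows of $W$ that avoid $X'$, and hence all such columns. It therefore contains all but at most $8m^2$ nails of $W$. The vertices of degree three in $W_0$ are nails of both walls, which is a contradiction.

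Finally, extend $B$ to a backbone by adding one vertex from each component of $K-X$ that misses it. ∎

**Lemma 17.** *Let $g$ be as in Lemma 16. Let $G$ be connected with $\beta^*(G)\le b$, and let $r\ge1$. If some vertex $x$ starts no chain of length $r$, then $\operatorname{bbd}_g(G)\le3r-2$.*

*Proof.* We use induction on $r$. If $r=1$, then $G$ is bipartite, since a shortest path from $x$ to an odd cycle extends to a chain of length one.

Let $r\ge2$, and let $P$ be the piece containing $x$. As $P$ is a backbone, it suffices to show $\operatorname{bbd}_g(K)\le3r-3$ for each component $K$ of $G-P$.

Let $y$ be the neighbor of $K$ in $P$, and let $K^+=G[V(K)\cup\{y\}]$. All edges between $y$ and $K$ lie in one block $A$ of $K^+$. This block is not bipartite, by the definition of $P$. For $z\in V(A)$, let $K_z$ be the component of $K^+-E(A)$ containing $z$. These graphs partition $V(K^+)$, and $K_y$ consists of $y$ alone. We record two facts.

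- (a) The vertex $y$ starts no chain of length $r$ in $K^+$. Otherwise we could prepend a path from $x$ inside $P$.
- (b) No $z\in V(A)\setminus\{y\}$ starts a chain of length $r-1$ in $K_z$. This follows from (a) and (E), since $A$ has $y$–$z$ paths of both parities.

Call a connected subgraph $D$ of $K$ *deep* if every vertex of $D$ starts a chain of length $r-1$ inside $D$.

**Claim.** *Every deep subgraph contains an odd cycle of $A$.*

*Proof of the claim.* If a deep subgraph $D$ missed $A$, it would lie in some $K_z$. A shortest path from $z$ to $D$, followed by a chain in $D$, would contradict (b).

So $D$ has a chain of length $r-1$ from a vertex of $A$. If its first cycle is not in $A$, then it lies in some $K_z$. The path of the chain then enters $K_z$ through $z$ and cannot leave again. All its cycles lie in $K_z$, contradicting (b). ◁

**Claim.** *Any two deep subgraphs intersect.*

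*Proof of the claim.* Suppose that $D_1$ and $D_2$ are disjoint. We may assume that a shortest path in $A$ from $y$ to $D_1\cup D_2$ ends in $D_1$. Paths between vertices of the block $A$ stay in $A$. Hence the component $A'$ of $A-V(D_2)$ containing $y$ also contains an odd cycle, by the previous claim.

Add to $A'$ a vertex $f$, adjacent to those vertices that have a neighbor in $V(D_2)\cap V(A)$. This graph is 2-connected. Indeed, $A'$ is connected, and for each $w\in V(A')$, every vertex of $A'-w$ reaches $D_2$ in $A-w$.

Link $\{y,f\}$ to the odd cycle by two disjoint paths. The path from $f$ uses one edge at $f$, which corresponds to an edge at some $u\in V(D_2)$. We obtain $y$–$u$ paths of both parities that meet $D_2$ only in $u$. By (E), the vertex $y$ starts a chain of length $r$, contradicting (a). ◁

Apply Lemma 16 to the deep subgraphs of $K$, and let $X$ and $B$ be the resulting sets. No component of $K-X-B$ is deep. By induction, each has $\operatorname{bbd}_g\le3(r-1)-2$. Thus $\operatorname{bbd}_g(K-X)\le3r-4$. If $X$ is nonempty, use a single $v\in X$ as the backbone of $K$, with $S_v=X$. In either case $\operatorname{bbd}_g(K)\le3r-3$. ∎

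Lemmas 10 and 17 give the following statement.

**Corollary 18.** *For each $b\ge 1$ there is $g$ such that $\beta^*(G)\le b$ implies $\operatorname{bbd}_g(G)\le6b$.*

*Proof of Theorem 2.* Combine Lemma 15 with Corollary 18 and Lemma 6(2). ∎

## 5 Kernelization results

We reduce to the case of a modulator to bipartite graphs and then use Theorem 8. The reduction marks polynomially many branches and recurses into each one separately. Marking by small subsets of the modulator, called chunks, goes back to Jansen and Bodlaender [11]. The separate recursion follows Antipov and Kratsch [1].

### 5.1 Marking branches

We first deal with the backbone itself.

**Lemma 19.** *Let $F$ be bipartite, let $Y_1,\dots,Y_N\subseteq V(F)$, and let $\ell\ge1$. In polynomial time we can find sets $Y_i'\subseteq Y_i$ of size $O(N\ell)$ such that, for every $I\subseteq[N]$,*
$$\min\Big\{\ell,\lambda_F\Big(\bigcup_{i\in I}Y'_i\Big)\Big\}=\min\Big\{\ell,\lambda_F\Big(\bigcup_{i\in I}Y_i\Big)\Big\}.$$

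*Proof.* Let $L$ and $R$ be the sides of $F$. Splitting each set in two, we may assume that each lies within one side. For $P\subseteq L$ and $Q\subseteq R$, write $\varphi(P,Q)=\lambda_F(P\cup Q)$.

If $J$ and $J'$ are independent, then so are $((J\cup J')\cap L)\cup(J\cap J'\cap R)$ and the set with $L$ and $R$ exchanged. The two new sets have total size $|J|+|J'|$. Hence
$$\varphi(P\cap P',Q\cup Q')+\varphi(P\cup P',Q\cap Q')\le\varphi(P,Q)+\varphi(P',Q').\tag{2}$$
In particular, $\varphi$ is monotone and submodular in each argument. So for $0\le c\le\varphi(Y,Q)$, greedy selection finds $P\subseteq Y$ with $|P|\le c$ and $\varphi(P,Q)\ge c$.

We shrink the sets one at a time, preserving all truncated values in each step. Consider a set $Y$, say with $Y\subseteq L$. If $\varphi(Y,\emptyset)\ge\ell$, keep at most $\ell$ vertices that witness this.

Otherwise, call a current set $Q\subseteq R$ *heavy* if $\varphi(Y,Q)\ge\ell$, and keep at most $\ell$ witnessing vertices of $Y$ for each heavy set. Let $Q^*$ be the union of the other current sets in $R$. Submodularity gives $\varphi(Y,Q^*)=O(N\ell)$. Keep $O(N\ell)$ further vertices, so that the set $Y'$ of kept vertices satisfies $\varphi(Y',Q^*)=\varphi(Y,Q^*)$.

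Consider a subfamily containing $Y$. If it has a heavy set, its value is at least $\ell$ before and after the step. Otherwise its other members have union $P\cup Q$, with $P\subseteq L$ and $Q\subseteq Q^*$. By (2),
$$\varphi((P\cup Y')\cap Y,Q^*)+\varphi(P\cup Y,Q)\le\varphi(P\cup Y',Q)+\varphi(Y,Q^*).$$
The first and last terms are equal. Thus $\varphi(P\cup Y,Q)=\varphi(P\cup Y',Q)$. ∎

**Lemma 20.** *Fix $b\geq 1$. Let $B$ be a backbone of $H$ with $\beta(H_v)\le b$ and $\beta(H_v-v)\le b$ for all roots $v$. Suppose that $\alpha$ can be computed in polynomial time on induced subgraphs of branches. Let sets $U_x\subseteq V(H)$ be given for $x\in X$, write $U_Z=\bigcup_{x\in Z}U_x$, and let $\ell\ge\max\{1,|X|\}$.*

*In polynomial time we can find $M\subseteq B$ of size $O(\ell^{4b+2})$ such that $T=\bigcup_{v\in M}V(H_v)$ satisfies, for all $Z\subseteq X$,*
$$\lambda_H(U_Z\cap T)<\ell\quad\Longrightarrow\quad\lambda_H(U_Z\cap T)=\lambda_H(U_Z).$$

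*Proof.* We use the notation of Lemma 14. A *chunk* is a subset of $X$ of size at most $2b$. If $U_Z$ damages $v$, then so does $U_C$ for some chunk $C\subseteq Z$. Likewise, if $p_v(U_Z)+q_v(U_Z)>0$, then this holds for some chunk $C\subseteq Z$.

For each chunk $C$, mark $\ell$ roots damaged by $U_C$, or all of them if there are fewer. Let $D$ be the set of these roots, so $|D|=O(\ell^{2b+1})$. Put
$$Y_C=\{v^*: v\in B\setminus D,\ p_v(U_C)+q_v(U_C)>0\}.$$
Apply Lemma 19 in $F$ to the sets $Y_C$ and the singletons $\{v^*\}$ with $v\in D$. Let $M$ consist of $D$ and all roots $v$ with $v^*\in Y'_C$ for some $C$. Then $|M|=O(\ell^{2b}\cdot\ell^{2b+2})$.

Let $Y=U_Z$, and suppose that $\lambda_H(Y\cap T)<\ell$. By Lemma 14, no chunk inside $Z$ damages $\ell$ roots. So all roots damaged by $Y$ are in $D$. Hence the sum in Lemma 14 is the same for $Y$ and $Y\cap T$, and
$$\Phi(Y)=\{v^*:v\in D\text{ is flipped by }Y\}\ \cup\bigcup_{\text{chunks }C\subseteq Z}Y_C .$$
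Let $\Phi'$ be the corresponding union of shrunken sets. Then $\Phi'\subseteq\Phi(Y\cap T)\subseteq\Phi(Y)$ and $\lambda_F(\Phi')<\ell$. By Lemma 19, $\lambda_F$ agrees on all three sets. The result follows from Lemma 14. ∎

### 5.2 Reducing to a bipartite modulator

Let $A\subseteq V(G)$, and let $H=G[A]$ have a backbone $B$ as in Lemma 20. Put $X=N_G(A)$ and $U_x=N_G(x)\cap A$, and compute $M$ and $T$. A root or branch is *marked* if the root is in $M$.

**Reduction Rule 1.** Delete all edges between $X$ and unmarked branches.

This rule preserves $\alpha(G)$. To see this, let $J$ be independent in the reduced graph, and let $Z=J\cap X$. Then
$$|J\cap A|\le\alpha(H)-\lambda_H(U_Z\cap T).$$
If $\lambda_H(U_Z\cap T)\ge\ell\ge|Z|$, replace $J\cap(A\cup X)$ by a maximum independent set of $H$. Otherwise replace $J\cap A$ by a maximum independent set of $H-U_Z$. In both cases the result is independent in $G$ and at least as large as $J$, using Lemma 20 in the second case.

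**Reduction Rule 2.** After Rule 1, delete $H_v-v$ for each unmarked root $v$. If $v$ is dead, delete $v$ as well.

For each such root, this lowers $\alpha$ by exactly $\alpha(H_v-v)$. Indeed, $H_v-v$ now has $v$ as its only possible neighbor. If $v$ is alive, then $H_v-v$ contributes this amount whether or not $v$ is chosen. If $v$ is dead, then some maximum independent set avoids $v$.

**Lemma 21.** *Fix $d$, $g$, and positive integers $b_1,\dots,b_d$, and put $e=\sum_{i=1}^d(4b_i+2)$. Let $A\subseteq V(G)$ satisfy $\operatorname{bbd}_g(G[A])\le d$, and let $\ell\geq\max\{1,|N_G(A)|\}$. Suppose that, for each $i\in[d]$, all subgraphs of $G[A]$ with $\operatorname{bbd}_g\le i$ have $\beta\le b_i$.*

*In polynomial time we can compute a graph $G'$, the number $\alpha(G)-\alpha(G')$, and a set $R\subseteq A$ of size $O(\ell^e)$ such that:*

- *$G'$ arises by deleting vertices of $A$ and edges with an end in $A$;*
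- *the remaining vertices of $A\setminus R$ induce a bipartite subgraph of $G'$.*

*Proof.* We use induction on $d$. For $d=0$ the set $A$ is empty. Otherwise, find $B$ and the sets $S_v$ by Lemma 6. Apply Lemma 20 with $b=b_d$, and then both rules.

For each marked root $v$ in turn, apply the induction hypothesis to $A_v=V(H_v)\setminus S_v$, obtaining a set $R_v$. This is possible because $N(A_v)\subseteq N_G(A)\cup S_v$ has size at most $\ell+g$, and because the sets $A_v$ are pairwise nonadjacent. Put $R=\bigcup_{v\in M}(S_v\cup R_v)$. Its size is
$$O(\ell^{4b_d+2})\cdot O\big((\ell+g)^{e-4b_d-2}\big)=O(\ell^e).$$
What remains of $A\setminus R$ is the disjoint union of a subgraph of $H[B]$ and the bipartite remainders of the sets $A_v$, with no edges between these parts. ∎

### 5.3 The kernels

Given an instance $(G,k,X)$, apply Lemma 21 with $A=V(G)\setminus X$. Adjust $k$ using the known changes in $|V(G)|$ and $\alpha(G)$. Deleting $X\cup R$ makes the new graph bipartite, so Theorem 8 gives an equivalent instance of size $|X|^{O(e)}$. Its whole vertex set serves as the output modulator. It remains to bound $e$.

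*Proof of Theorem 1.* Since $\mathcal C$ is monotone, $\beta^*(G-X)\le b$. By Corollary 18 we may take $d=6b$, with $g$ depending only on $b$, and $b_i=b$ for all $i$. Then $e=6b(4b+2)\le36b^2$. The necessity of finite $\beta_{\mathcal C}$ is [9, Theorem 1]. ∎

*Proof of Theorem 3.* Take $g=1$ and $b_i=2^i$, as permitted by Lemma 15. Then $e\le9\cdot2^d$.

For the lower bound, the class is closed under disjoint union and contains all graphs of elimination distance at most $d-1$ to bipartite graphs. One of these has a minimal blocking set of size $2^{d-1}+1$, by [9, Theorem 4]; for $d=1$ take a single edge. Apply [9, Theorem 1]. ∎

*Proof of Theorem 4.* We follow the proof of Lemma 21 along the elimination forest, whose subtrees may be assumed to induce connected graphs. At each level, leave the base components untouched. The roots of the other trees form a backbone without edges, and we take $S_v=\{v\}$.

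At elimination distance $i$, all induced subgraphs have $\beta\le2^i\beta_{\mathcal C}$ by [9, Theorem 4]. Their independence numbers can be computed in polynomial time by branching on the roots. Unmarked roots that survive both rules are isolated, and we delete them.

In the end, only base components remain outside $X\cup R$. So $X\cup R$ is a $\mathcal C$-modulator of size $O(|X|^e)$, where $e\le9\cdot2^d\beta_{\mathcal C}$. Apply the kernel for $\mathcal C$. ∎

## 6 Conclusion

For monotone classes closed under disjoint union, three properties coincide, assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$: having a polynomial kernel, having bounded minimal blocking sets, and having bounded backbone-depth.

Closure under disjoint union cannot be dropped. For each $r$, take the graph with $r$ triangles from Lemma 10 and replace every edge by a path of length $2^r+1$. The subgraphs of these graphs form a monotone class with unbounded $\beta$. Yet this class has a polynomial kernel. If $G-X$ has at most $|X|$ cycles, then Theorem 8 applies. Otherwise $G$ has at least $2^{|X|}$ vertices, and trying all subsets of $X$ takes polynomial time.

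Two questions remain open. First, does Theorem 1 extend to all *hereditary* classes? We have neither a proof nor a counterexample. Section 3 relies on deleting edges, and hereditary classes with finite $\beta_{\mathcal C}$ can have unbounded backbone-depth. An example is given by the graphs obtained from a triangle by replacing its vertices with independent sets.

Second, the optimal degree of the kernel size for a monotone union-closed class lies between $\beta_{\mathcal C}$ and $O(\beta_{\mathcal C}^2)$. Is it always $O(\beta_{\mathcal C})$, as it is for the classes of Theorem 3? We have also made no attempt to optimize the constant $g$, which affects the leading factor of the kernel size and the exponent of the running time.
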